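\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Divisibility of powers of cycles]{Divisibility of powers of cycles on abelian varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an abelian variety of dimension $g$ over a finite field, the 0-cycle $L^g$ is divisible by $g!$ for every line bundle $L$, as Esnault had hoped. More generally, the $n$-th power of a cycle of codimension $g/n$ is divisible by $n!$. In the \'etale Chow ring, classes of codimension at least $2$ have divided powers, and $L^n$ is divisible by $n!/2$. For $2\le n\le g-1$ the factor $2$ cannot be removed.
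\end{abstract}
\maketitle

\section{Introduction}

The top self-intersection of a line bundle $L$ on a $g$-dimensional abelian variety $X$ has degree $g!\,\chi(L)$. Prompted by Kahn's question whether Chow rings of abelian varieties have divided powers, Esnault \cite{E} asked whether the factor $g!$ is already present in $CH_0(X)$. She gave a Jacobian surface over $\C(t)$ for which it is not. Over a finite field she proved that $L^g$ is divisible by $2$ when $g$ is even, and by $g!$ when $L$ is the theta divisor of a Jacobian attached to a 0-cycle of degree $1$ on the curve. She left open the case of a general pair $(X,L)$ over a finite field.

Later work has mostly concerned divided powers. Moonen and Polishchuk \cite{MP} constructed them for the Pontryagin product. Engel, de Gaay Fortman and Schreieder \cite{EGS} showed that on a very general complex principally polarized abelian variety of dimension $g\ge4$, the class $L^n$ is not divisible by $n!$ for $2\le n\le g-1$. Kahn \cite{K2} studied the \'etale Chow groups $CH^i_\et(X)=H^{2i}_\et(X,\Z(i))$. Over a separably closed field he obtained divided powers away from the characteristic $p$ and up to $2$-torsion. Over a finite field, his Theorem 1.10 gives divided powers of symmetric line bundles after inverting $6p$.

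In this paper the ground field is finite, and no prime is inverted. We show that \emph{$L^g$ is divisible by $g!$ in $CH_0(X)$ for all $X$ and all $L$} (Theorem \ref{top}). The same holds for cycles of any codimension: \emph{if $g=rn$ and $x\in CH^r(X)$, then $x^n$ is divisible by $n!$ in $CH_0(X)$} (Corollary \ref{zero}).

One may then expect the whole Chow ring, or at least the \'etale Chow ring, to have divided powers. This is false, and for the \'etale Chow ring we determine exactly what fails. Classes of codimension at least $2$ do have natural divided powers. These extend to divisors if and only if the square of every divisor is divisible by $2$, and $L^n$ is always divisible by $n!/2$ (Theorem \ref{pd}). On the other hand, for each $n$ with $2\le n\le g-1$ there is a principal polarization for which $L^n$ is not divisible by $n!$ (Theorem \ref{no}). Thus the largest integer which divides $L^n$ in $CH^n_\et(X)$, for all $g$-dimensional $X$ over finite fields and all $L$, is
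\[
n!\quad\text{if } n=1\text{ or }n=g,\qquad\qquad n!/2\quad\text{if }2\le n\le g-1 .
\]
In particular, the \'etale form of Kahn's question has a positive answer over finite fields for $g\le2$ and a negative one for every $g\ge3$. An explicit counterexample is given in Remark \ref{hyp}.

The proof of Theorem \ref{top} is short. As in \cite{E}, it uses the class field theory of Kato and Saito \cite{KS}. Theta characteristics are replaced by the symmetric line bundles of Poonen and Rains \cite{PR}. For the other results we pass to $\ell$-adic cohomology, following \cite{K2}, and describe its ring structure in terms of an auxiliary ring which resembles Milnor $K$-theory. We define divided powers on this ring by elementary symmetric functions of symbols, as is done for exterior algebras \cite{R} and for Milnor $K$-theory (Rost, Serre, Kahn; see \cite{V}). For $\ell=2\ne p$, the degree $2$ part of this ring is an extension studied by Petrov and Skorobogatov \cite[\S1]{PS}.

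Throughout, $k$ is a field with $q$ elements and characteristic $p$, and $\iota$ is multiplication by $-1$. Picard groups are written additively, so that $L^n$ is an intersection power.

\section{$g!$-divisibility}

\begin{thm}\label{top}
For every abelian variety $X$ of dimension $g$ over a finite field and every $L\in\Pic(X)$, one has $L^g\in g!\,CH_0(X)$.
\end{thm}

Let $\alb\colon CH_0(X)\to X(k)$ be the summation map. We use two known results.
\begin{itemize}
\item The map $(\deg,\alb)\colon CH_0(X)\to\Z\oplus X(k)$ is bijective \cite[Theorem 1 and Proposition 9]{KS}.
\item Every self-dual homomorphism $X\to X^\vee$ over $k$ has the form $\phi_M\colon a\mapsto\tau_a^*M-M$ for some symmetric $M\in\Pic(X)$ \cite[Proposition 3.6(e)]{PR}.
\end{itemize}

\begin{lem}\label{sym}
Let $M$ be a symmetric very ample line bundle on an abelian variety $X$ of dimension $g\ge2$ over an algebraically closed field. Then $\alb(M^g)=0$.
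\end{lem}

\begin{proof}
The involution $\iota$ acts freely on $U=X\setminus X[2]$, so $\pi\colon U\to U/\iota$ is an \'etale double cover, in any characteristic. The isomorphism $\iota^*M\cong M$ normalized at the origin is a descent datum. Hence $M|_U=\pi^*M'$ for some $M'$.

A general $D\in|M|$ is integral and misses $X[2]$. It also satisfies $\iota D\ne D$, since $M$ separates $a$ from $-a$ for $a\in U$. The cycle $Z=D\cdot\iota D$ represents $M^2$ and is $\iota$-invariant, and its support $|Z|$ is a projective subscheme of $U$. So $Z=\pi^*Z'$ for a cycle $Z'$, and
\[
c_1(M)^{g-2}\cap Z=\pi^*\bigl(c_1(M')^{g-2}\cap Z'\bigr)\quad\text{in } CH_0(|Z|).
\]
Therefore $M^g$ is an integral combination of cycles $[a]+[-a]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
We may assume $g\ge2$. Adding a multiple of $g!$ in $\Pic(X)$ to $L$ does not change $L^g$ modulo $g!$, so we may also assume that $L$ is very ample. Put $\chi=\chi(L)$.

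The group $(\ker\phi_L)(\bar k)$ is killed by $\chi$. Indeed, if $x$ is a point of order $m$ in it, then an isomorphism $\tau_x^*L\cong L$ can be rescaled to have order $m$. So $L_{\bar k}$ descends to $X_{\bar k}/\langle x\rangle$, and $m$ divides $\chi$.

Choose a symmetric $M\in\Pic(X)$ with $\phi_M=\phi_L$, and $a\in X(\bar k)$ with $\phi_L(a)=L-M$. Then $L=\tau_a^*M$ over $\bar k$, so $M$ is very ample. The conjugates of $a$ differ from $a$ by points of $\ker\phi_L$, so $\chi a\in X(k)$. By Lemma \ref{sym},
\[
\alb(L^g)=\alb(M^g)-g!\,\chi a=g!\,(-\chi a).
\]
Comparing degrees and sums, we obtain
\[
L^g=g!\,\bigl((\chi-1)[0]+[-\chi a]\bigr)\quad\text{in }CH_0(X).\qedhere
\]
\end{proof}

\section{Divided powers on cochains}

This section is purely algebraic. For two homomorphisms $f_0,f_1\colon C\to D$ of differential graded (dg) rings, put $\partial=f_1-f_0$. Let $E(f_0,f_1)$ be the dg ring with terms $C^a\oplus D^{a-1}$ and with
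\begin{gather*}
d(u,h)=(du,\ \partial u-dh),\\
(u,h)(u',h')=\bigl(uu',\ h\,f_1(u')+(-1)^af_0(u)\,h'\bigr)\qquad(u\in C^a).
\end{gather*}
If $f_0$ is the identity and $f_1$ is an automorphism, this is the usual complex computing $\mathbb H^*(\Z,C)$ with its cup product.

Let $R$ be a commutative ring without $\Z$-torsion. We call a dg $R$-algebra $C$ with an $R$-linear involution $\iota$ \emph{exterior} if
\begin{enumerate}
\item its product is graded commutative up to an $\iota$-equivariant homotopy;
\item its cohomology $H=H(C)$ is the exterior algebra of a free $R$-module $H^1$ of finite rank, on which $\iota=-1$.
\end{enumerate}
A \emph{morphism} of exterior algebras, possibly over different base rings, is a homomorphism of dg rings commuting with $\iota$. For $x\in H$ of positive even degree we write $\gamma_n(x)=x^n/n!\in H$.

Let $S^a=S^a(C)$ be the group $\mathbb H^a(\Z,C)$, where the generator of $\Z$ acts by $(-1)^a\iota$. Its elements are represented by pairs $(u,t)\in C^a\oplus C^{a-1}$ with $du=0$ and $dt=(-1)^a\iota u-u$. The cup product makes $S=\bigoplus S^a$ an $R$-algebra, which is graded commutative by (1). Let $\ep\in S^1$ be the class of $(0,1)$. Since $(-1)^a\iota-1$ is $0$ on $H^a$ and $-2$ on $H^{a-1}$, there is an exact sequence
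\begin{equation}\label{S}
0\to H^{a-1}/2\xrightarrow{\ \ep\ }S^a\xrightarrow{\,s\mapsto\bar s\,}H^a\to0 .
\end{equation}
Here $\ep b$ is the class of $(0,b)$. We have $\ep s=\ep\bar s$, $2\ep=0$ and $\ep^2=0$.

A \emph{symbol} is a product of elements of $S^1$. By \eqref{S}, every element of positive degree is a sum of symbols. Also $v^2\in\ep S^1$ for $v\in S^1$, so
\begin{equation}\label{sq}
v^2w^2=0\qquad(v,w\in S^1).
\end{equation}
In particular, symbols of degree at least $2$ have square zero.

\begin{lem}\label{exp}
Let $I$ be the ideal of $S^{\rm even}$ consisting of the terms of degree at least $4$, or at least $2$ if $2\in R^\times$. Write $s\in I$ as a sum of symbols $m_j\in I$. Then
\[
\sum_n\gamma_n(s)z^n:=\prod_j(1+m_jz)
\]
depends only on $s$. The $\gamma_n$ are divided powers on $I$ and commute with morphisms. For $\ep b\in I$ one has
\begin{equation}\label{deriv}
\gamma_n(s+\ep b)=\gamma_n(s)+\ep\,\gamma_{n-1}(\bar s)\,b .
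\end{equation}
\end{lem}

\begin{proof}
It suffices to prove the first assertion in a fixed degree $a$. Two symbols with $a-1$ entries in common have product zero. This follows from \eqref{sq} if $a\ge4$, and from $\ep=0$ if $2$ is invertible. Hence $(v_1,\dots,v_a)\mapsto1+v_1\cdots v_az$ takes sums in each variable to products. It is also $R$-balanced, so it defines a homomorphism from $(S^1)^{\otimes_Ra}$ to the group $1+zS^{\rm even}[[z]]$. This homomorphism kills the subgroup $K$ generated by the differences of pure tensors having the same product in $S^a$.

We claim that $K$ is the kernel of $(S^1)^{\otimes a}\to S^a$. Let $e_1,e_2,\ldots\in S^1$ lift a basis of $H^1$, and write $e_j^2=\ep v_j$. Modulo $K$ we may permute entries with the corresponding sign, replace $e_j\otimes e_j$ by $\ep\otimes v_j$, and discard pure tensors whose product is zero. So every tensor is congruent to one of the form
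\[
\sum_J r_J\,e_J+\sum_{J'}r'_{J'}\,\ep\otimes e_{J'},
\]
where $J$ and $J'$ are strictly increasing multi-indices of lengths $a$ and $a-1$. If its product vanishes, then $r_J=0$ and $r'_{J'}\in2R$ by \eqref{S}. Each term then lies in $K$. This proves the claim, and so $\gamma_n$ is well defined.

If $m\in I$ is a symbol and $y=\sum y_i$ is a sum of scalars and symbols of even degree, then $\prod(1+y_imz)=1+ymz$. This gives $\gamma_n(ys)=y^n\gamma_n(s)$. The other axioms are identities between elementary symmetric functions in the ring $\Z[m_1,m_2,\dots]/(m_j^2)$. They hold because this ring is torsion-free and there $\gamma_n(s)=s^n/n!$. Morphisms preserve symbols, so they commute with $\gamma_n$. Finally, $\ep b$ is a sum of symbols whose pairwise products vanish, which gives \eqref{deriv}.
\end{proof}

Now let $s=\sum m_j\in S^2$, with $R$ arbitrary. Then $s^n$ is $n!$ times the $n$-th elementary symmetric function of the $m_j$, and this function lifts $\gamma_n(\bar s)$. By \eqref{S}, two lifts have the same double. Therefore
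\begin{equation}\label{two}
s^n=n!\,y\qquad\text{for $n\ge2$ and every lift $y\in S^{2n}$ of }\gamma_n(\bar s).
\end{equation}
If also $s'=\sum m'_j\in S^2$, then expanding $ss'=\sum m_im'_j$ gives
\begin{equation}\label{prod}
\gamma_2(ss')=2yy'\qquad\text{for all lifts $y$ of $\gamma_2(\bar s)$ and $y'$ of }\gamma_2(\bar s').
\end{equation}

Fix two morphisms $f_0,f_1\colon C\to D$ of exterior algebras, and regard $H(D)$ as an $H(C)$-module through $f_0$. For even $a$ put $A^a=H^a(E(f_0,f_1))$, and let $A=\bigoplus A^a$. There is an exact sequence
\begin{equation}\label{A}
0\to N^a\to A^a\to B^a\to0,
\end{equation}
where $N^a=H^{a-1}(D)/\partial H^{a-1}(C)$ and $B^a=\ker(\partial\colon H^a(C)\to H^a(D))$. The groups $B^a$ are torsion-free, and $N=\bigoplus N^a$ is an ideal of square zero. We write $[b]\in N^a$ for the class of $b\in H^{a-1}(D)$.

\begin{lem}\label{model}
There are natural isomorphisms
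\[
A^a\cong\frac{\{(s,b)\in S^a(C)\times H^{a-1}(D):\ \partial s=\ep b\}}{\{(\ep v,\partial v):\ v\in H^{a-1}(C)\}} .
\]
Under them the product is $(s,b)(s',b')=(ss',\ \bar s'b+\bar sb')$, the map to $B^a$ is $(s,b)\mapsto\bar s$, and $[b]=(0,2b)$.
\end{lem}

\begin{proof}
Let $(u,h)$ be a cocycle of $E(f_0,f_1)$ of even degree $a$, so that $du=0$ and $dh=\partial u$. Choose $t\in C^{a-1}$ with $dt=\iota u-u$, and put
\[
\beta=\partial t-(\iota h-h).
\]
This is a cocycle of $D$. Let $s$ and $b$ be the classes of $(u,t)$ and $\beta$. We have
\[
(\partial u,\partial t)=(dh,\iota h-h)+(0,\beta),
\]
and the first summand is a coboundary, so $\partial s=\ep b$. Adding a cocycle $v$ to $t$ adds $(\ep v,\partial v)$ to $(s,b)$. If $(u,h)=(dw,\partial w-dw')$ is a coboundary, then the choice $t=\iota w-w$ gives $s=0$ and $\beta=d(\iota w'-w')$. So we obtain a homomorphism from $A^a$ to the right-hand side. It is compatible with the maps to $B^a$. It sends $[b]$ to $(0,2b)$, since $\iota=-1$ on $H^{a-1}(D)$.

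On the right-hand side, an element with $\bar s=0$ has a representative with $s=0$, hence of the form $(0,2b)$. This element is zero if and only if $2b\in\partial(2H^{a-1}(C))$. As $H(D)$ is torsion-free, this means $[b]=0$. By \eqref{A}, our homomorphism is bijective.

For the product $(u,h)(u',h')$ take $t''=t\,\iota u'+ut'$, which gives the class $ss'$. Expanding the corresponding cocycle $\beta''$, one finds
\[
\beta''=\beta\cdot\iota f_1(u')+f_0(u)\cdot\beta'+d\bigl(h\,f_1(t')-f_0(t)\,\iota h'\bigr).
\]
Its class is $\bar s'b+\bar sb'$.
\end{proof}

\begin{prop}\label{alg}
\begin{enumerate}
\item[(i)] The formula $\gamma_n(s,b)=(\gamma_n(s),\gamma_{n-1}(\bar s)b)$ defines natural divided powers on $A^{\ge4}$. If $2$ is invertible in the base rings, it defines them on $A^{\ge2}$.
\item[(ii)] Let $x=(s,b)\in A^2$ and $n\ge2$. For every $(y,c)\in A^{2n}$ lifting $\gamma_n(\bar s)\in B^{2n}$,
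\[
x^n=n!\,(y,c)+\frac{n!}{2}\,\bigl[\gamma_{n-1}(\bar s)b-c\bigr].
\]
In particular, $x^n$ is divisible by $n!/2$.
\item[(iii)] If $x,x'\in A^2$ and $x'^2=2w$ with $w\in A^4$, then $\gamma_2(xx')=x^2w$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Since $f_1s=f_0s+\ep b$, formula \eqref{deriv} gives $\partial\gamma_n(s)=\ep\gamma_{n-1}(\bar s)b$. It also shows that changing $(s,b)$ by $(\ep v,\partial v)$ changes $\gamma_n(s,b)$ by $(\ep v',\partial v')$, where $v'=\gamma_{n-1}(\bar s)v$. So $\gamma_n$ is well defined. The axioms hold because the formula is the standard one which extends divided powers to the trivial square-zero extension $S^{\rm even}(C)\oplus H^{\rm odd}(D)$.

(ii) By \eqref{two}, $x^n=(s^n,n\bar s^{n-1}b)=(n!\,y,\ n!\,\gamma_{n-1}(\bar s)b)$. Now use the description of $N$ in Lemma \ref{model}.

(iii) Write $x=(s,b)$, $x'=(s',b')$ and $w=(y',c')$, and let $y$ lift $\gamma_2(\bar s)$. The element $y'$ lifts $\gamma_2(\bar s')$. By \eqref{two} and \eqref{prod},
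\[
\gamma_2(xx')=(2yy',\ \bar s\bar s'^2b+\bar s^2\bar s'b'),\qquad
x^2w=(2yy',\ \bar s\bar s'^2b+\bar s^2c').
\]
The difference is $\gamma_2(\bar s)\,[\bar s'b'-c']$. By (ii), $[\bar s'b'-c']=x'^2-2w=0$.
\end{proof}

\section{$n!$-divisibility}

The ring $CH^*_\et(X)$ receives a homomorphism from $CH^*(X)$, which is bijective in codimensions $0$ and $1$.

\begin{thm}\label{pd}
Let $X$ be an abelian variety over a finite field.
\begin{enumerate}
\item[(i)] The ideal $CH^{\ge2}_\et(X)$ of $CH^*_\et(X)$ has divided powers $\gamma_n$, which map codimension $r$ to codimension $rn$ and commute with pull-back by homomorphisms. The same holds for the ideal $CH^{\ge1}_\et(X)[1/2]$ of $CH^*_\et(X)[1/2]$.
\item[(ii)] For $L\in\Pic(X)$ and $n\ge2$, the class $L^n$ is divisible by $n!/2$ in $CH^n_\et(X)$.
\item[(iii)] The ideal $CH^{\ge1}_\et(X)$ has divided powers if and only if $L^2\in2\,CH^2_\et(X)$ for all $L\in\Pic(X)$. In that case they can be chosen to extend those of {\rm(i)}.
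\end{enumerate}
\end{thm}

By Theorem \ref{top}, the condition in (iii) holds when $g\le2$.

\begin{cor}\label{zero}
If $\dim X=rn$ and $x\in CH^r(X)$, then $x^n\in n!\,CH_0(X)$.
\end{cor}

For $\ell=p$ we write $\Z/p^\nu(i)=W_\nu\Omega^i_{\log}[-i]$. For every prime $\ell$, the group $H^a(X,\Z_\ell(i))$ is the limit of the finite groups $H^a_\et(X,\Z/\ell^\nu(i))$.

\begin{lem}\label{real}
For every prime $\ell$ there are morphisms $f_0,f_1\colon C\to D$ of exterior algebras over $\Z_\ell$-algebras, functorial in $X$, with the following property. The algebras and their base rings have a second grading, by weights $i\in\Z$, and for $i\ge0$ the weight $i$ part of $H^a(E(f_0,f_1))$ is $H^a(X,\Z_\ell(i))$, compatibly with products. Moreover, $H^{2i-1}(X,\Z_\ell(i))$ is finite.
\end{lem}

\begin{proof}
Suppose $\ell\ne p$, and let $T$ be the $\ell$-adic Tate module. Then $H^*(X,\Z_\ell(i))$ is the continuous cohomology of $T\rtimes{\rm Gal}(\bar k/k)$ with coefficients in $\Z_\ell(i)$ (see \cite[\S1]{PS}). Take
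\[
C=D=\bigoplus_{i\in\Z}C^*_{\rm cont}(T,\Z_\ell(i)),\qquad R=\bigoplus_{i\in\Z}\Z_\ell(i).
\]
Let $f_0$ be the identity, $f_1$ the Frobenius, and $\iota$ the map induced by $-1$ on $T$. The homotopy in (1) is Steenrod's $\cup_1$-product, and (2) is standard. Since ${\rm Gal}(\bar k/k)=\widehat\Z$, the ring $E(f_0,f_1)$ has the required cohomology.

Suppose $\ell=p$. Let $W=W(k)$, and let $\sN^i\subset W\Omega^\bullet_X$ be the Nygaard filtration, with $\sN^i=W\Omega^\bullet_X$ for $i\le0$. Let $\varphi_i=p^{-i}\varphi\colon\sN^i\to W\Omega_X^\bullet$ be the divided Frobenius. We use two facts from \cite[\S8.1]{BMS}.
\begin{enumerate}
\item[(N1)] For $i\ge0$, the map $\varphi_i-1$ is surjective on the pro-\'etale site, with kernel $W\Omega^i_{\log}[-i]$.
\item[(N2)] The projection $W\Omega_X^\bullet\to\Omega_X^\bullet$ induces a quasi-isomorphism from $\sN^i/p\sN^{i-1}$ to $\Omega_X^{\ge i}$.
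\end{enumerate}
Put
\[
C=\bigoplus_{i\in\Z}R\Gamma(X,\sN^i),\qquad D=\bigoplus_{i\in\Z}R\Gamma(X,W\Omega_X^\bullet),
\]
computed by Godement resolutions in the Zariski topology. For these complexes, Zariski and pro-\'etale cohomology agree. Let $f_0$ be induced by the inclusions and $f_1$ by the $\varphi_i$. Both are multiplicative. By (N1), the map $u\mapsto(u,0)$ gives the required identification of rings. Both $C$ and $D$ are total complexes of cosimplicial commutative dg rings with involution, so the natural Eilenberg--Zilber homotopy gives (1).

For (2), recall that the crystalline, de Rham and Hodge cohomology rings of $X$ are exterior algebras on free modules of rank $2g$, and that the Hodge spectral sequence degenerates \cite[\S2.5]{BBM}. This settles the case of $D$, over the ring $\bigoplus_iW$. For $C$ take $R=\bigoplus_ip^{\max(i,0)}W$, and let $\xi\in R$ be the element $p$ placed in weight $1$. By (N2), the cohomology of $C/\xi C$ is $\bigoplus_i{\rm Fil}^iH^*_{\rm dR}(X)$. This is the exterior algebra over $R/\xi$ on $g$ classes of weight $0$ and $g$ classes of weight $1$.

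These classes lift to $H^1(C)$. Indeed, the obstructions lie in the kernel of $\xi$ on $H^2(C)$ in weights $-1$ and $0$, which vanishes because $H^2_{\rm crys}(X/W)$ is torsion-free. The square-free monomials in cocycles representing the lifts define a map to $C$ from a free graded $R$-module with zero differential. This map is a quasi-isomorphism modulo $\xi$. It is also one in weights $i\le0$, where the cohomology is $H^*_{\rm crys}(X/W)$. By induction it is a quasi-isomorphism in every weight. So $H(C)$ is free on these monomials. Being torsion-free and graded commutative, it is the exterior algebra of $H^1(C)$. It embeds in $H(D)$, so $\iota=-1$ on $H^1(C)$.

In both cases, the weight $i$ part of $\partial\colon H^a(C)\to H^a(D)$ is a map between free $\Z_\ell$-modules of the same finite rank. By Weil's theorem on the eigenvalues of Frobenius, it is injective for $a\ne2i$. The cases $a=2i-2$ and $a=2i-1$ give the last assertion.
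\end{proof}

\begin{proof}[Proof of Theorem \ref{pd}]
Put $A_\ell^{2i}=H^{2i}(X,\Z_\ell(i))$ and $A_\ell=\bigoplus_iA_\ell^{2i}$. The constructions of Section 3 respect weights, so Lemma \ref{model} and Proposition \ref{alg} apply to $A_\ell$.

On the \'etale site, the reduction of $\Z(i)$ modulo $\ell^\nu$ is $\Z/\ell^\nu(i)$, for every $\ell$ \cite{GL1,GL2}. This gives ring homomorphisms $\cl_\ell\colon CH^*_\et(X)\to A_\ell$ \cite[\S3A]{K1}, with the following two properties.
\begin{enumerate}
\item[(a)] An element $x$ is divisible by an integer $m$ if and only if every $\cl_\ell(x)$ is.
\item[(b)] The map $\cl_\ell$ is an isomorphism on $\ell$-primary torsion.
\end{enumerate}
Property (a) holds because $CH^i_\et(X)/\ell^\nu$ injects into $H^{2i}_\et(X,\Z/\ell^\nu(i))$. For (b), the Bockstein map from $H^{2i-1}_\et(X,\Q_\ell/\Z_\ell(i))$ to the $\ell$-primary torsion of $CH^i_\et(X)$ is surjective. Its composite with $\cl_\ell$ is the Bockstein map to the torsion of $A_\ell^{2i}$, which is bijective because $H^{2i-1}(X,\Z_\ell(i))$ is finite.

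Assertion (ii) follows from (a) and Proposition \ref{alg}(ii).

For (i), let $x\in CH_\et^{\ge2}(X)$. By (a) and Proposition \ref{alg}(i), we have $x^n=n!\,y$ for some $y$. The differences $\gamma_n(\cl_\ell x)-\cl_\ell(y)$ are killed by $n!$. By (b), there is exactly one choice of $y$ for which they all vanish, and we call it $\gamma_n(x)$. The axioms and the functoriality hold modulo torsion and after applying each $\cl_\ell$. So they hold, by (b). The same argument with the odd primes $\ell$ applies to $CH_\et^{\ge1}(X)[1/2]$.

In (iii) the condition is clearly necessary. Assume that it holds. Let $P\subset A_2^2$ be the $\Z_2$-span of the image of $\Pic(X)$. By the argument just given, it suffices to extend the divided powers of $A_2^{\ge4}$ to the ideal $J=P\oplus A_2^{\ge4}$ of the ring $\Z_2\oplus J$. By \cite[Tag 07GS]{St}, divided powers on an ideal $J$ of a $\Z_{(2)}$-algebra correspond bijectively, through $\delta=\gamma_2$, to the maps $\delta\colon J\to J$ satisfying
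\[
2\delta(x)=x^2,\qquad\delta(x+x')=\delta(x)+\delta(x')+xx',\qquad\delta(ax)=a^2\delta(x).
\]
Write $P$ as the sum of its torsion submodule and a free module with basis $x_j$. Squaring is additive modulo $2$, so $x_j^2=2w_j$ for some $w_j\in A_2^4$. For $x=\sum\lambda_jx_j+t\in P$, with $t$ torsion, and for $x'\in A_2^{\ge4}$, put
\begin{gather*}
\delta(x)=\sum_j\lambda_j^2w_j+\sum_{i<j}\lambda_i\lambda_jx_ix_j+t\sum_j\lambda_jx_j,\\
\delta(x+x')=\delta(x)+xx'+\gamma_2(x').
\end{gather*}
Torsion classes lie in $N$, so their products vanish, and the first two identities follow. Given these, it is enough to check the third for homogeneous $a$ and $x$. It holds when $x\in A_2^{\ge4}$ and when $a\in\Z_2$. For $x\in P$ and $a\in A_2^{\ge4}$ we have
\[
\delta(ax)=x^2\gamma_2(a)=2\delta(x)\gamma_2(a)=a^2\delta(x).
\]
For $x,a\in P$ it is Proposition \ref{alg}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{zero}]
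For $r=1$ this is Theorem \ref{top}. For $r\ge2$, Theorem \ref{pd}(i) shows that the class of $x^n$ in $H^{2g}_\et(X,\Z/n!(g))$ vanishes. For every $m\ge1$, including the powers of $p$, duality identifies the cycle map
\[
CH_0(X)/m\to H^{2g}_\et(X,\Z/m(g))
\]
with the reciprocity map to $\pi_1^{\rm ab}(X)/m$ (see \cite[\S2]{CTSS}). The latter is bijective by \cite{KS}.
\end{proof}

\section{Non-divisibility}

\begin{thm}\label{no}
Let $p$ be an odd prime and let $2\le n\le g-1$. Over a suitable finite field of characteristic $p$, there are an abelian variety $X$ of dimension $g$ and a line bundle $L$ defining a principal polarization, such that $L^n$ is divisible by $n!$ neither in $CH^n_\et(X)$ nor in $CH^n(X)$.
\end{thm}

Let $U$ be a lattice with basis $x_1,x_2,x_3$, and let $y_1,y_2,y_3$ be the dual basis of $U^*$. Define an automorphism $\sigma$ of $U\oplus U^*$ by
\begin{align*}
\sigma x_1&=x_2,&\sigma x_2&=x_3,&\sigma x_3&=x_1-x_2+x_3,\\
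\sigma y_1&=y_1+y_2,&\sigma y_2&=y_3-y_1,&\sigma y_3&=y_1 .
\end{align*}
It has order $4$ and has determinant $1$ on $U$. It fixes the tensor $\sum x_j\otimes y_j$, hence also $\omega=\sum x_j\wedge y_j$.

\begin{prop}\label{three}
Let $m\ge2$ be a power of $2$, and suppose $q\equiv1\bmod m$. Let $Y$ be an abelian threefold over $k$, and let $\Theta\in\Pic(Y)$ define a principal polarization. Suppose that $H^1_\et(Y_{\bar k},\Z/m)$ has a basis $x_j,y_j$ in which the class of $\Theta$ is $\omega$ and Frobenius acts by $\sigma$. If $e$ is an integer not divisible by $m$, then $e\cl_2(\Theta)^2$ is not divisible by $2e$ in $H^4(Y,\Z_2(2))$.
\end{prop}

\begin{proof}
We use the algebra $C=D$ of Lemma \ref{real} for $\ell=2$, and we trivialize $\Z_2(1)$. Lift the given basis to a basis of $V=H^1(Y_{\bar k},\Z_2)$ in which the class of $\Theta$ is still $\omega$. In every weight, $f_1$ is congruent to $\sigma$ modulo $m$ on $H=\bigwedge V$.

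An element $v\in V$ is a homomorphism $T\to\Z_2$, hence a cocycle with $\iota v=-v$. So $v\mapsto(v,0)$ is a Frobenius-equivariant embedding $V\subset S^1$. The $1$-cochain $f=\binom v2$ satisfies $df=-v\cup v$ and $\iota f-f=v$. Therefore
\begin{equation}\label{stein}
v^2=\ep v\qquad\text{in }S^2 .
\end{equation}

Consider the elements
\[
s=\sum_jx_jy_j\in S^2,\qquad w=\sum_{i<j}x_iy_ix_jy_j\in S^4,
\]
in weights $1$ and $2$. They lift $\omega$ and $\gamma_2(\omega)$. Applying $\sigma$ to every entry leaves $s$ unchanged, and turns $w$ into the sum of
\begin{gather*}
x_2(y_1+y_2)\,x_3(y_3-y_1),\qquad x_2(y_1+y_2)\,(x_1-x_2+x_3)y_1,\\
x_3(y_3-y_1)\,(x_1-x_2+x_3)y_1 .
\end{gather*}
Expand these products. The monomials without repeated entries add up to $w$, because $\sigma$ fixes $\gamma_2(\omega)$. By \eqref{stein}, the other monomials contribute $\ep$ times
\[
x_2x_3y_1,\qquad x_1x_2y_1+x_2x_3y_1+x_2y_1y_2,\qquad x_1x_3y_1+x_2x_3y_1+x_3y_1y_3,
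\]
respectively. So the sum is $w+\ep c$, where
\[
c=(x_1x_2+x_1x_3+x_2x_3)y_1+x_2y_1y_2+x_3y_1y_3\in{\textstyle\bigwedge^3}V .
\]
It follows that $\partial s$ and $\partial w-\ep c$ lie in $2S$. They also lie in $\ep H$, because $f_1$ fixes $\omega$ and $\gamma_2(\omega)$. By \eqref{S} and the torsion-freeness of $H$, we have $2S\cap\ep H=0$. Hence $\partial s=0$ and $\partial w=\ep c$.

In the description of Lemma \ref{model}, we can thus write $\cl_2(\Theta)=(s,b)$ with $b\in2V$. Proposition \ref{alg}(ii) gives
\begin{equation}\label{obs}
\cl_2(\Theta)^2=2(w,c)+[\omega b-c].
\end{equation}

Next we construct an invariant linear form which detects $c$. Put $x_4=\sigma x_3$. Then $\sigma$ permutes $x_1,\dots,x_4$ cyclically, and $U$ is generated by them with the single relation $x_1-x_2+x_3-x_4=0$. So there is a $\sigma$-invariant bilinear form $\beta$ on $U$ with
\[
\beta(x_i,x_j)=\begin{cases}1&\text{if }j-i\equiv0\text{ or }1\bmod4,\\0&\text{otherwise.}\end{cases}
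\]
Identify $\bigwedge^2U^*$ with $U$ by $y_2y_3\mapsto x_1$, $y_3y_1\mapsto x_2$, $y_1y_2\mapsto x_3$. This identification is $\sigma$-equivariant. The composite
\[
\lambda\colon{\textstyle\bigwedge^3}(U\oplus U^*)\to U\otimes{\textstyle\bigwedge^2}U^*=U\otimes U\xrightarrow{\ \beta\ }\Z
\]
is then $\sigma$-invariant, and
\[
\lambda(c)=\beta(x_2,x_3)-\beta(x_3,x_2)=1 .
\]
Modulo $m$, the form $\lambda$ kills $\partial H^3$. It therefore induces a map $N^4\to\Z/m$ in weight $2$, which takes an odd value on $[\omega b-c]$.

Suppose that $e\cl_2(\Theta)^2$ is divisible by $2e$. By \eqref{obs} and the torsion-freeness of $B^4$, we get $e[\omega b-c]\in2eN^4$. Applying $\lambda$, we find that $m$ divides an odd multiple of $e$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no}]
Choose a power $m\ge4$ of $2$ which does not divide $n!/2$, and let $k_0=\F_p(\mu_m)$. The fine moduli scheme over $k_0$ of principally polarized abelian threefolds with symplectic level $m$ structure is geometrically irreducible \cite[IV.5.10]{FC}. Twist it by the action of $\sigma$ on level structures. By the Lang--Weil estimates, the twist has a point over every extension $k$ of $k_0$ of sufficiently large degree. Taking this degree to be $1$ modulo $4$, we get a principally polarized threefold $Y$ over $k$ with Frobenius as in Proposition \ref{three}. The polarization comes from some $\Theta\in\Pic(Y)$, by the result of \cite{PR} recalled in Section 2.

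Let $E$ be an elliptic curve over $k$. Put $X=Y\times E^{g-3}$, and let $L$ be the sum of the pull-backs of $\Theta$ and of the bundles $\sO_E(0)$ on the other factors. Restrict $L^n$ to $Y\times E^{n-2}$ and push it forward to $Y$. The result is
\[
\binom n2(n-2)!\,\Theta^2=\frac{n!}2\,\Theta^2 .
\]
By Proposition \ref{three} with $e=n!/2$, its $2$-adic class is not divisible by $n!$. Hence $\cl_2(L^n)$ is not divisible by $n!$ either.
\end{proof}

\section{Remarks}

\begin{rmk}\label{hyp}
Here is an explicit example over any finite field of odd characteristic. Let $Y$ be the Jacobian of the genus $3$ curve
\[
y^2=P(x)Q(x),
\]
where $P$ and $Q$ are distinct monic irreducible quartics. Then $\Theta^2$ is not divisible by $2$ in $CH^2_\et(Y)$, although $\Theta^3$ is divisible by $6$ in $CH_0(Y)$.

To see this, number the roots $r_j$ of $P$ and $r'_j$ of $Q$ by $j\in\Z/4$, so that Frobenius increases $j$ by $1$. The group $H^1_\et(Y_{\bar k},\Z/2)\cong Y[2](\bar k)$ consists of the sets of roots of even cardinality, modulo complements. The Weil pairing is the parity of the intersection. The pairs $\{r_j,r'_j\}$ span a Frobenius-stable Lagrangian subspace, and so do the pairs $\{r_{j+1},r'_j\}$. These eight pairs are the edges of an octagon, so the two subspaces meet only in $0$. The first is isomorphic to $U/2$ through $x_j\mapsto\{r_j,r'_j\}$, and the second is its dual. Thus Proposition \ref{three} applies with $m=2$ and $e=1$.

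It follows that for $n=2$ and $n=3$, Theorem \ref{no} holds over every finite field of odd characteristic. We give no example in characteristic $2$.
\end{rmk}

\begin{rmk}
The obstruction of Section 5 is different from that of \cite{EGS}. It already occurs in dimension $3$, and it is visible in $2$-adic cohomology. By \eqref{obs}, it lies in the kernel of the restriction to $\bar k$. It is therefore arithmetic, like Esnault's obstruction over $\C(t)$.
\end{rmk}

\begin{rmk}
Outside the case of 0-cycles, our positive results concern \'etale Chow groups. We do not prove Theorem \ref{pd}(ii) for the ordinary Chow groups. For a principal polarization and $n=g-1$, that statement would make twice the minimal class $L^{g-1}/(g-1)!$ algebraic, which is an instance of the integral Tate conjecture for 1-cycles.
\end{rmk}

\end{document}
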